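\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Cb{\mathbb C}
\def\Zb{\mathbb Z}
\def\Hc{\mathcal H}
\def\Kc{\mathcal K}
\def\ot{\otimes}
\def\nin{\noindent}
\def\HPt{\widetilde{HP}}
\newcommand{\Fa}{\mathfrak a}
\newcommand{\Fg}{\mathfrak g}
\newcommand{\Fh}{\mathfrak h}
\newcommand{\Fs}{\mathfrak s}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\ps}[1]{_{(#1)}}
\newcommand{\ns}[1]{_{\langle #1\rangle}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{\bf SAYD modules and Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\nin The periodic Hopf cyclic cohomology of a Lie-Hopf algebra with semisimple
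total Lie algebra is computed for all finite dimensional coefficients covered by
the van Est theorem of Rangipour and S\"utl\"u. It is a Tor group over the ring of
invariant polynomials, and it depends only on the invariant vectors of the
coefficient module. Walker's theorem on Betti numbers then gives an exponential
lower bound for its dimension. The bound fails once the Lie algebra has a center.
We next prove, for an arbitrary complex Hopf algebra, that induction of
stable-anti-Yetter-Drinfeld (SAYD) modules from a Hopf subalgebra containing the
coradical preserves periodic Hopf cyclic cohomology. Consequently every finite
dimensional nilpotent module over the ring of Chern classes yields a finitely
generated SAYD module over the Connes-Moscovici Hopf algebra, with explicitly
known cohomology.
\end{abstract}

\section{Introduction}

Hopf cyclic cohomology grew out of the transverse index theorem of Connes and
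Moscovici \cite{CM}. Its coefficients are the SAYD modules of \cite{HKRS,JS}.

\medskip
\nin In \cite{RS}, Rangipour and S\"utl\"u study these modules over the Hopf
algebra $R(\Fg_2)\blacktriangleright\!\!\!\vartriangleleft U(\Fg_1)$ attached to a
double crossed sum $\Fa=\Fg_1\bowtie\Fg_2$. They identify its periodic Hopf cyclic
cohomology with the cohomology $\HPt(\Fa,\Fh,M)$ of a perturbed Koszul complex,
where $\Fh$ is a Levi subalgebra of $\Fg_2$, and they compute both sides for one
four dimensional module over $sl_2$. They also show that the Connes-Moscovici Hopf
algebra $\Hc_n$ has no finite dimensional coefficients beyond those made from
$\Cb_\delta$. This leaves two questions. What is the cohomology for a general
module? And what do larger coefficients give over $\Hc_n$?

\medskip
\nin We answer the first question for semisimple $\Fa$. Write
$I(\Fa)=S(\Fa^\ast)^\Fa$. We prove that
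$$
\HPt^{\,i}(\Fa,\Fh,M)\cong\bigoplus_{j\equiv i\ {\rm mod}\ 2}
\Tor_j^{I(\Fa)}\big(I(\Fh),M^\Fa\big),
$$
and that every finite dimensional nilpotent $I(\Fa)$-module occurs as $M^\Fa$.
It follows from \cite{W} that the cohomology is either zero or of dimension at
least $2^{\rk\Fa-\rk\Fh}$. For $\Fh=0$ the minimum is reached exactly when $M^\Fa$
is a complete intersection. In contrast, the examples of \cite{IW} give a module
over $gl_9$ with cohomology of dimension $504<2^9$.

\medskip
\nin For the second question we prove a statement about all Hopf algebras. If
$\Kc\subseteq\Hc$ is a Hopf subalgebra containing the coradical, and $N$ is a SAYD
module over $\Kc$, then
$$
HP(\Hc,N\ot_\Kc\Hc)\cong HP(\Kc,N).
$$
Applied to $U(gl_n)\subset\Hc_n$, it realizes $\Tor^{\Cb[c_1,\dots,c_n]}(\Cb,E)$ as
Hopf cyclic cohomology of $\Hc_n$ for every finite dimensional nilpotent module $E$.

\medskip
\nin The Tor formula extends H.~Cartan's description of the cohomology of a
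homogeneous space, see \cite{GHV}. For $\Fh=0$ it is a close relative of the
Chevalley-Koszul theorem in the form given by Alekseev and Meinrenken \cite{AM}.
Induction of coefficients from a Hopf subalgebra appears in \cite{JS}. Our theorem
about it is an equivariant coalgebra version of Goodwillie's theorem on nilpotent
extensions \cite{G}, whose homotopy formula was brought into Hopf cyclic theory in
\cite{MR}. Infinite dimensional coefficients for $\Hc_n$ are treated by
topological methods in \cite{RStop}.

\medskip
\nin These results fall short of the geometric problem behind the subject, namely
whether every Hopf cyclic class of $\Hc_n$ is nonzero on some foliation. That
problem is not settled here. Moreover, the hard parts of the lower bound and of the
counterexample belong to \cite{W} and \cite{IW}. What we add is the reduction to
those results and the induction theorem.

\medskip
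\nin Throughout, the ground field is $\Cb$.

\tableofcontents

\section{SAYD modules over reductive Lie algebras}

In this section we recall the perturbed Koszul complex. We then compute its
cohomology by viewing the relative Weil algebra as a free resolution.

\subsection{The perturbed Koszul complex}

Let $\Fa$ be a finite dimensional Lie algebra with basis $\{X_i\}$ and dual basis
$\{\theta^i\}$. Put $S=S(\Fa^\ast)$, write $v^i$ for $\theta^i$ regarded as an
element of $S$, and let $\Fm$ be the ideal generated by the $v^i$.

\medskip
\nin Let $M$ be an $S$-module with an $\Fa$-action $L$ such that $S\ot M\to M$ is
equivariant. On $W(\Fa,M)=\wedge\Fa^\ast\ot M$ consider
$$
d=d_{\rm CE}+\sum_i\iota(X_i)\ot v^i .
$$
One has $d^2=1\ot\sum_i v^iL_{X_i}$. Hence $d$ is a $\Zb_2$-graded differential
provided that
\begin{equation}\label{stab}
\sum_i v^iL_{X_i}=0\quad\text{on }M .
\end{equation}
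By a \emph{coefficient module} we mean a finite dimensional $M$ which satisfies
\eqref{stab} and is killed by a power of $\Fm$. With the right action
$m\cdot X=-L_Xm$ and the coaction $m\mapsto\sum X_i\ot v^im$, these are the finite
dimensional unimodular SAYD modules with conilpotent coaction of \cite{RS,RSLie}.

\medskip
\nin For a subalgebra $\Fh$, the elements killed by the contractions and the Lie
derivatives of $\Fh$ form the subcomplex
$$
W(\Fa,\Fh,M)=\big(\wedge(\Fa/\Fh)^\ast\ot M\big)^\Fh .
$$
Its cohomology is denoted by $\HPt(\Fa,\Fh,M)$, and we omit $\Fh$ when it is zero.

\medskip
\nin The module $S$ satisfies \eqref{stab} by the antisymmetry of the bracket, and
$W(\Fa)=W(\Fa,S)$ is the Weil algebra. It is graded by $\deg\theta^i=1$ and
$\deg v^i=2$. Every $W(\Fa,M)$ is a differential module over it.

\subsection{Reduction to invariant polynomials}

From now on $\Fa$ is reductive of rank $r$, and $\Fh$ is a subalgebra acting
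semisimply on $\Fa$. Put $I=I(\Fa)$, and let $I_+$ be its augmentation ideal. A
\emph{nilpotent $I$-module} is a finite dimensional one killed by a power of
$I_+$. We use two classical facts.

\begin{itemize}
\item[(a)] $I=\Cb[p_1,\dots,p_r]$ is a polynomial ring, and $S=I\ot A$ for a
graded $\Fa$-submodule $A\subseteq S$ (Chevalley, Kostant \cite{K}).
\item[(b)] $H^\bullet(\Fa,\Fh,V)=0$ for every nontrivial finite dimensional
irreducible $\Fa$-module $V$ (see \cite[Chapter I]{BW}).
\end{itemize}

\nin Set $W_\Fh=W(\Fa,\Fh,S)$. The elements of $I$ are cocycles in $W_\Fh$. By (a),
$W_\Fh=I\ot(\wedge(\Fa/\Fh)^\ast\ot A)^\Fh$ is a free graded $I$-module.

\begin{lemma}\label{weil}
Restriction to $\Fh$ is a surjective $I$-linear quasi-isomorphism
$W_\Fh\to I(\Fh)$, where $I(\Fh)$ has zero differential.
\end{lemma}

\begin{proof}
Choose an $\Fh$-stable splitting $\Fa^\ast=\Fh^\ast\oplus\Fh^\perp$. The algebra
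$W(\Fa)$ is free graded commutative on the $\theta^i$ and the $d\theta^i$. The
subalgebra generated by $\Fh^\ast$ and $d\Fh^\ast$ is stable under the contractions
and Lie derivatives of $\Fh$. It restricts isomorphically onto $W(\Fh)$, whose
basic part is $I(\Fh)$. The kernel of the restriction is the ideal $J$ generated by
$\Fh^\perp$ and $d\Fh^\perp$.

\medskip
\nin Let $\kappa$ be the odd derivation with $\kappa(d\theta)=\theta$ for
$\theta\in\Fh^\perp$, which vanishes on $\Fa^\ast$ and on $d\Fh^\ast$. Checking on
generators, $\kappa$ anticommutes with $\iota(Y)$ and commutes with $L_Y$ for
$Y\in\Fh$. So it preserves $J\cap W_\Fh$. The derivation $d\kappa+\kappa d$ counts
the factors from $\Fh^\perp$ and $d\Fh^\perp$, and is therefore invertible on
$J\cap W_\Fh$. Hence this complex is acyclic.
\end{proof}

\nin Let $F$ be the total complex of the minimal graded free resolution of $I(\Fh)$
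over $I$. By Lemma \ref{weil}, the augmentation of $F$ lifts to an $I$-linear
quasi-isomorphism $F\to W_\Fh$.

\begin{lemma}\label{flat}
For every nilpotent $I$-module $E$, the map $F\ot_IE\to W_\Fh\ot_IE$ is a
quasi-isomorphism.
\end{lemma}

\begin{proof}
The cone $Q$ of $F\to W_\Fh$ is acyclic, bounded below and free over $I$. By
induction on $\dim E$ it suffices to show that $Q/I_+Q$ is acyclic.

\medskip
\nin Suppose that it is not, and let $k$ be the lowest degree of its cohomology.
For $j\ge1$ the complex
$$
I_+^jQ/I_+^{j+1}Q=(I_+^j/I_+^{j+1})\ot Q/I_+Q
$$
has cohomology only in degrees at least $k+2$. The filtration by the $I_+^jQ$ is
finite in each degree, so $H^{k+1}(I_+Q)=0$. Then $H^k(Q)$ maps onto
$H^k(Q/I_+Q)\ne0$, a contradiction.
\end{proof}

\nin We can now state the main result of this section. Its hypothesis on $M$ is
automatic when $\Fa$ is semisimple.

\begin{theorem}\label{tor}
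Let $M$ be a coefficient module on which $\Fa$ acts semisimply. Then
$$
\Phi_M:W_\Fh\ot_IM^\Fa\longrightarrow W(\Fa,\Fh,M),\qquad
w\ot m\longmapsto w\cdot(1\ot m),
$$
is a quasi-isomorphism. Consequently there is a natural isomorphism
$$
\HPt^{\,i}(\Fa,\Fh,M)\cong\bigoplus_{j\equiv i\ {\rm mod}\ 2}
\Tor_j^{I}\big(I(\Fh),M^\Fa\big).
$$
\end{theorem}

\begin{proof}
For $m\in M^\Fa$ the element $1\ot m$ is a cocycle of $W(\Fa,\Fh,M)$. So $\Phi_M$
is a map of complexes, natural in $M$.

\medskip
\nin Its source and target are exact functors of $M$, because $W_\Fh$ is free over
$I$ and both $\Fa$ and $\Fh$ act semisimply. We may therefore assume that $M$ is
simple. Then the proper submodule $\Fm M$ vanishes. Thus $d=d_{\rm CE}$, and $M$ is
an irreducible $\Fa$-module.

\medskip
\nin If $M$ is nontrivial, the source of $\Phi_M$ is zero and the target is acyclic
by (b).

\medskip
\nin If $M=\Cb$, then $\Phi_M$ is the surjection
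$W(\Fa,\Fh,S/I_+S)\to W(\Fa,\Fh,\Cb)$, with kernel $W(\Fa,\Fh,\Fm/I_+S)$. Filter
this kernel by polynomial degree. The filtration is finite in each total degree.
Its quotients are the relative Chevalley-Eilenberg complexes of the homogeneous
components of $\Fm/I_+S$. These components have no nonzero invariant vectors, so
the kernel is acyclic by (b).

\medskip
\nin The last assertion follows from Lemma \ref{flat}, since $I$ and $I(\Fh)$ lie
in even degrees.
\end{proof}

\begin{proposition}\label{real}
Let $E$ be a nilpotent $I$-module, and choose $k$ so that $I\cap\Fm^k$ kills $E$.
Then
$$
M(E)=(S/\Fm^k)\ot_IE,
$$
with $\Fa$ acting on the first factor, is a coefficient module. The action of
$\Fa$ on it is semisimple, and $M(E)^\Fa\cong E$.
\end{proposition}

\begin{proof}
The module $M(E)$ is a quotient of a finite sum of copies of $S/\Fm^k$. This gives
all claims but the last. The projection of $S/\Fm^k$ onto its invariants is
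$I$-linear. Hence $M(E)^\Fa=(I/I\cap\Fm^k)\ot_IE=E$.
\end{proof}

\section{Hopf cyclic cohomology of Lie-Hopf algebras}

In this section we transfer Theorem \ref{tor} to Hopf algebras and derive the lower
bound. We then show that the bound needs the action to be semisimple.

\subsection{The lower bound}

We use the following published results.

\begin{itemize}
\item[(c)] \cite[Section 4.2.2]{RS}. Let $\Fa=\Fg_1\bowtie\Fg_2$. Let $\Fh$ be a
Levi subalgebra of $\Fg_2$ which is $\Fg_1$-invariant and acts on $\Fg_1$ by
derivations. Let $M$ be a coefficient module whose associated AYD module
${}^\sigma\!M_\delta$ over
$\Hc=R(\Fg_2)\blacktriangleright\!\!\!\vartriangleleft U(\Fg_1)$ is stable. Then
$HP(\Hc,{}^\sigma\!M_\delta)\cong\HPt(\Fa,\Fh,M)$.
\item[(d)] \cite{RSLie}. For unimodular $\Fa$, a coefficient module $M$ is a SAYD
module over $U(\Fa)$, and $HP(U(\Fa),M)\cong\HPt(\Fa,M)$.
\item[(e)] \cite{W}. Let $R$ be a regular local $\Cb$-algebra of dimension $r$, and
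$E\ne0$ an $R$-module of finite length. Then the sum of the Betti numbers of $E$ is
at least $2^r$. Equality holds if and only if $E$ is isomorphic to the quotient of
$R$ by a regular sequence.
\end{itemize}

\nin The isomorphisms in (c) and (d) involve Poincar\'e duality, which may exchange
the two parities. We use them only for the sum of the even and the odd part.

\begin{theorem}\label{bound}
In the situation of {\rm(c)}, let $\Fa$ be semisimple. Then
$$
HP(\Hc,{}^\sigma\!M_\delta)\cong\bigoplus_j\Tor_j^{I(\Fa)}\big(I(\Fh),M^\Fa\big).
$$
This space is zero if $M^\Fa=0$. Otherwise
$$
\dim HP(\Hc,{}^\sigma\!M_\delta)\ \ge\ 2^{\rk\Fa-\rk\Fh}.
$$
If $\Fg_2$ is solvable, equality holds if and only if $M^\Fa$ is isomorphic to the
quotient of the local ring $I_{I_+}$ by a regular sequence.
\end{theorem}

\begin{proof}
The formula combines (c) with Theorem \ref{tor}.

\medskip
\nin Suppose $E=M^\Fa\ne0$. Let $P$ be a finite free resolution of $E$ over $I$,
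and put $G=I(\Fh)\ot_IP$. The homology of $G$ has the finite dimension
$\ell=\dim HP(\Hc,{}^\sigma\!M_\delta)$.

\medskip
\nin The ring $I(\Fh)$ is polynomial in $\rk\Fh$ variables. Its Koszul complex is a
free resolution of $\Cb$ of total rank $2^{\rk\Fh}$. Tensoring it with $G$ and
taking the homology of $G$ first, we get
$$
\dim H\big(\Cb\ot_{I(\Fh)}G\big)\le 2^{\rk\Fh}\,\ell .
$$
The left hand side is $\dim\Tor^I(\Cb,E)$, which is at least $2^{\rk\Fa}$ by (e).

\medskip
\nin If $\Fg_2$ is solvable then $\Fh=0$, and the last assertion is the equality
case of (e).
\end{proof}

\subsection{Lie algebras with a center}

For reductive $\Fa$, Theorem \ref{tor} and (e) still show that a nonzero
$\HPt(\Fa,M)$ has dimension at least $2^{\rk\Fa}$, as long as $\Fa$ acts semisimply
on $M$. A nilpotent action of the center replaces modules over the invariant
polynomials by complexes of such modules, and this changes the answer.

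\medskip
\nin Let $\Fa=\Fs\oplus\Cb Z$, where $\Fs$ is semisimple with
$I(\Fs)=\Cb[p_1,\dots,p_s]$ and $Z$ is central. Let $E=E_0\oplus E_1$ be a
$\Zb_2$-graded nilpotent $I(\Fs)$-module with an odd $I(\Fs)$-linear differential
$\partial$. Let $K$ be the Koszul complex of $p_1,\dots,p_s$, and put
$$
T(E)=H\big(K\ot_{I(\Fs)}E\big).
$$

\begin{lemma}\label{double}
There is a coefficient module $M$ over $\Fa$ with
$\dim\HPt(\Fa,M)=2\dim T(E)$.
\end{lemma}

\begin{proof}
Let $M=M(E)$ be the coefficient module over $\Fs$ given by Proposition \ref{real}.
The map $\partial$ induces an endomorphism of $M$, denoted by the same letter. Let
both $L_Z$ and the dual variable $v^Z$ act by $\partial$. Since $\partial^2=0$,
this makes $M$ a coefficient module over $\Fa$. We have
$$
W(\Fa,M)=\wedge\Fs^\ast\ot\wedge(\theta^Z)\ot M,\qquad
d=d_\Fs+\big(\theta^Z+\iota(Z)\big)\ot\partial .
$$

\nin Let $B=\wedge(\theta^Z)\ot E$, graded by the first factor, with the
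differential $(\theta^Z+\iota(Z))\ot\partial$. By naturality, Lemma \ref{flat} and
Theorem \ref{tor} give a map of complexes
$$
K\ot_{I(\Fs)}B\longrightarrow W(\Fa,M).
$$
Filter both sides by the submodule $\ker\partial\subseteq M$. On the two quotients
$\partial$ vanishes, and there the map is a quasi-isomorphism by the same two
results. Hence it is a quasi-isomorphism.

\medskip
\nin Finally,
$$
B=(1\ot E_0\oplus\theta^Z\ot E_1)\oplus(\theta^Z\ot E_0\oplus1\ot E_1)
$$
is the direct sum of the complex $E$ and its shift.
\end{proof}

\begin{theorem}\label{fail}
For $\Fa=\Fs\oplus\Cb Z$ there is a coefficient module $M$ with
$$
\dim\HPt(\Fa,M)=\dim HP(U(\Fa),M)
=\Big(\frac{63}{64}\Big)^{\lfloor s/8\rfloor}\,2^{\rk\Fa}.
$$
\end{theorem}

\begin{proof}
We use a finite dimensional model of the complex of Iyengar and Walker \cite{IW}.
First let $s=8$, and let $(\omega_{ij})$ be an invertible antisymmetric $8\times8$
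matrix. Put $E_0=I(\Fs)/I(\Fs)_+^2$. Let $E_1$ have the basis $u_1,\dots,u_8,w$,
and set
$$
p_ju_i=\omega_{ij}w,\qquad p_jw=0,\qquad
\partial u_i=p_i,\qquad\partial w=0,\qquad\partial E_0=0 .
$$

\nin The homology of $E$ is spanned by $1$ and $w$. Take it first in
$K\ot_{I(\Fs)}E=\wedge\Cb^8\ot E$. The only remaining differential is
$$
\wedge^k\Cb^8\ot1\longrightarrow\wedge^{k-2}\Cb^8\ot w,\qquad
\alpha\ot1\longmapsto\pm\sum_{i,j}\omega_{ij}\,\iota_j\iota_i\alpha\ot w .
$$
This is the lowering operator of the Lefschetz action of $sl_2$ on $\wedge\Cb^8$.
Its kernel, and therefore also its cokernel, has dimension $1+8+27+48+42=126$.
Thus $\dim T(E)=252$.

\medskip
\nin For general $s$, take the tensor product of $\lfloor s/8\rfloor$ copies of $E$
in disjoint sets of variables, and let the remaining variables act by zero. By the
K\"unneth formula the resulting complex has
$\dim T=(252/256)^{\lfloor s/8\rfloor}2^s$. Since $\rk\Fa=s+1$, the claim follows
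from Lemma \ref{double} and (d).
\end{proof}

\section{SAYD modules over the Connes-Moscovici Hopf algebras}

In this section we prove the induction theorem for an arbitrary Hopf algebra. We
then apply it to $\Hc_n$.

\subsection{Induction from a Hopf subalgebra}

A right module and left comodule $N$ over a Hopf algebra $\Kc$ is a SAYD module if
$$
(xk)\ns{-1}\ot(xk)\ns0=S(k\ps3)x\ns{-1}k\ps1\ot x\ns0k\ps2,
\qquad x\ns0x\ns{-1}=x .
$$
Here $S$ is the antipode.

\medskip
\nin For a left $\Kc$-module coalgebra $C$, the spaces
$C^q_\Kc(C,N)=N\ot_\Kc C^{\ot(q+1)}$ form a cocyclic module \cite{HKRS}. The coface
$\partial_i$ applies $\Delta$ in the slot $i$ for $0\le i\le q$. The codegeneracy
$\sigma_j$ applies $\varepsilon$ in the slot $j+1$. The remaining operators are
\begin{align*}
\partial_{q+1}(x\ot c^0\ot\dots\ot c^q)
&=x\ns0\ot c^0\ps2\ot c^1\ot\dots\ot c^q\ot x\ns{-1}c^0\ps1,\\
\tau(x\ot c^0\ot\dots\ot c^q)
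&=x\ns0\ot c^1\ot\dots\ot c^q\ot x\ns{-1}c^0 .
\end{align*}
For $C=\Kc$ the periodic cyclic cohomology of this module is $HP(\Kc,N)$.

\medskip
\nin As in \cite{RS}, periodic cohomology is defined by the direct sum total
complex. It therefore has long exact sequences and commutes with increasing unions.
It is also the direct limit of cyclic cohomology under Connes' periodicity map.

\begin{lemma}\label{graded}
Let $C=\bigoplus_{k\ge0}C_k$ be a graded $\Kc$-module coalgebra in which each $C_k$
is a $\Kc$-submodule. For $k>0$, the part $Z$ of total degree $k$ in
$C^\bullet_\Kc(C,N)$ has zero periodic cyclic cohomology.
\end{lemma}

\begin{proof}
Put $[q]=\{0,\dots,q\}$. A cocyclic operator $\varphi:Z^q\to Z^{q'}$ determines a
map $f_\varphi:[q']\to[q]$, which sends each slot of the output to the slot it came
from. These maps are the structure maps of the cyclic circle. So the spaces
$\widehat Z^q={\rm Map}([q],Z^q)$ form a cocyclic module under
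$$
(\varphi z)(i)=\varphi\big(z(f_\varphi(i))\big).
$$

\nin Let $D_i$ multiply a homogeneous tensor by the degree of its $i$th slot. Then
$\varphi D_j=\sum_{f_\varphi(i)=j}D_i\varphi$. Hence
$$
\rho:\widehat Z\to Z,\qquad\rho(z)=\sum_iD_iz(i),
$$
is a cocyclic map. The inclusion $Z\to\widehat Z$ of the constant functions is
cocyclic too, and the composite of the two is multiplication by $k$. Thus $Z$ is a
direct summand of $\widehat Z$, and it is enough to treat $\widehat Z$.

\medskip
\nin Every coface and codegeneracy has $f_\varphi(0)=0$. So evaluation at $0$ is a
map of Hochschild complexes $\widehat Z\to Z$. A cochain $z\in\widehat Z^q$ is
cyclic precisely when
$$
z(i)=(-1)^q\tau z(i+1)\qquad\text{for all }i\ {\rm mod}\ q+1 .
$$
Since $((-1)^q\tau)^{q+1}=1$, evaluation at $0$ maps the cyclic cochains bijectively
onto $Z^q$. It follows that $HC(\widehat Z)\to HH(\widehat Z)$ is injective. By
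Connes' exact sequence the periodicity map of $\widehat Z$ is zero, and so
$HP(\widehat Z)=0$.
\end{proof}

\nin Now let $\Kc$ be a Hopf subalgebra of $\Hc$. On the right $\Hc$-module
$\Ind N=N\ot_\Kc\Hc$ define
$$
x\ot h\longmapsto S(h\ps3)x\ns{-1}h\ps1\ot(x\ns0\ot h\ps2).
$$
This map is well defined by the AYD condition on $N$. It is a coaction, and it
satisfies the AYD condition over $\Hc$ by construction. Stability follows from
$$
x\ns0\ot h\ps2S(h\ps3)x\ns{-1}h\ps1=x\ns0\ot x\ns{-1}h=x\ot h .
$$

\begin{theorem}\label{shapiro}
Let $\Kc\subseteq\Hc$ be a Hopf subalgebra containing the coradical of $\Hc$, and
let $N$ be any SAYD module over $\Kc$. Then there is a natural isomorphism
$$
HP^i(\Kc,N)\cong HP^i(\Hc,\Ind N).
$$
\end{theorem}

\begin{proof}
The map $(x\ot1)\ot_\Hc c\mapsto x\ot_\Kc c$ identifies
$C^\bullet_\Hc(\Hc,\Ind N)$ with the cocyclic module $Y=C^\bullet_\Kc(\Hc,N)$.
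Consider the wedge filtration
$$
F_0\Hc=\Kc,\qquad
F_k\Hc=\Delta^{-1}\big(\Kc\ot\Hc+\Hc\ot F_{k-1}\Hc\big).
$$
It is a coalgebra filtration, and it is exhaustive because $\Kc$ contains the
coradical \cite[Chapter IX]{Sw}. By induction on $k$, its terms are left
$\Kc$-submodules. So $\gr\Hc$ is a graded $\Kc$-module coalgebra with
$\gr_0\Hc=\Kc$.

\medskip
\nin The coproduct makes each $\gr_k\Hc$ a left Hopf module over $\Kc$. It is
therefore a free $\Kc$-module. The tensor product of a free $\Kc$-module with any
$\Kc$-module is again free. Hence the filtration of $\Hc^{\ot(q+1)}$ by total degree
has free quotients, and it splits over $\Kc$.

\medskip
\nin We obtain an exhaustive filtration of $Y$ by cocyclic submodules with
$$
F_0Y=C^\bullet_\Kc(\Kc,N),\qquad\gr Y=C^\bullet_\Kc(\gr\Hc,N).
$$
By Lemma \ref{graded}, each inclusion $F_{k-1}Y\subseteq F_kY$ with $k\ge1$ induces
an isomorphism in periodic cohomology. Passing to the union finishes the proof.
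\end{proof}

\subsection{Coefficients from modules over the Chern ring}

The Hopf algebra $\Hc_n$ is generated by the elements $Y_i^j$, $X_k$ and
$\delta^i_{jk\ell_1\dots\ell_m}$ \cite{CM}. Giving them the degrees $0$, $1$ and
$m+1$ makes $\Hc_n$ a graded Hopf algebra whose degree zero part is $U(gl_n)$. In
particular, $U(gl_n)$ contains the coradical. We also recall that
$I(gl_n)=\Cb[c_1,\dots,c_n]$.

\begin{theorem}\label{cm}
For every nilpotent module $E$ over $\Cb[c_1,\dots,c_n]$, the SAYD module
$\Ind M(E)=M(E)\ot_{U(gl_n)}\Hc_n$ is finitely generated over $\Hc_n$, and
$$
HP\big(\Hc_n,\Ind M(E)\big)\cong
\bigoplus_j\Tor_j^{\Cb[c_1,\dots,c_n]}(\Cb,E).
$$
If $E\ne0$, this space has dimension at least $2^n$.
\end{theorem}

\begin{proof}
The module is generated by the finite dimensional space $M(E)\ot1$. By Theorem
\ref{shapiro} and (d), its cohomology is $\HPt(gl_n,M(E))$. Now apply Theorem
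\ref{tor}, Proposition \ref{real} and (e).
\end{proof}

\section{Illustration}

In this section we work out the formulas in low rank and for the truncated Chern
rings.

\subsection{The Lie algebras $sl_2$ and $sl_3$}

The Schwarzian Hopf algebra comes from a decomposition of $sl_2$ with $\Fh=0$. Here
$I=\Cb[p]$, where $p$ is the Killing form. Suppose that $p$ acts on $M^{sl_2}$ with
$b$ Jordan blocks. Theorem \ref{tor} gives
$$
\dim\HPt^{\,0}(sl_2,M)=\dim\HPt^{\,1}(sl_2,M)=b .
$$
The four dimensional module of \cite{RS} is $S/\Fm^2$. Its only invariants are the
constants, so $b=1$. This agrees with the one even and one odd class found there.
The same answer holds for every truncation $S/\Fm^k$ with $k\ge1$.

\medskip
\nin For $sl_3$ the generators of $I$ have polynomial degrees $2$ and $3$. The
module $M=S/\Fm^4$ has dimension $165$, and $M^{sl_3}=I/I_+^2$ has Betti numbers
$1,3,2$. Hence $\HPt^{\,0}(sl_3,M)$ and $\HPt^{\,1}(sl_3,M)$ both have dimension $3$.

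\subsection{Truncated Chern rings}

Let $E_q$ be the quotient of $\Cb[c_1,\dots,c_n]$ by the polynomials of weight
greater than $q$, where $c_i$ has weight $i$. We may take $M(E_q)=S/\Fm^{q+1}$. By
Theorem \ref{cm}, $HP(\Hc_n,\Ind M(E_q))$ is the cohomology of
$$
\wedge(h_1,\dots,h_n)\ot E_q,\qquad dh_i=c_i .
$$
For $q=n$ this is the Gelfand-Fuks cohomology of formal vector fields in $n$
variables, which Connes and Moscovici obtain from the coefficient $\Cb_\delta$. Thus
the same Hopf algebra $\Hc_n$, with suitable coefficients, gives the cohomology of
every truncation of the Weil algebra of $gl_n$.

\end{document}
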